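\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,fullpage}
\title{\boldmath\bf An inversion formula and a local normal form for the
elliptic hypergeometric pairing of type $BC_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\ep}{\epsilon}
\newcommand{\ve}{\varepsilon}
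\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\mathrm{t}}
\newcommand{\ii}{\sqrt{-1}}
\newenvironment{proof}[1]{\par\smallskip\noindent{\sl #1\,$:$\ }}
{\hfill$\square$\par\smallskip}
\begin{document}
\maketitle
\allowdisplaybreaks

\begin{abstract}
Ito and Noumi evaluated the determinant of the matrix of $BC_n$ elliptic hypergeometric integrals with $2r+4$ parameters. We strengthen their formula in two ways. First, we invert the matrix. Up to explicit diagonal factors, the inverse is the transposed matrix of the same integrals at dual parameters, with $t$ replaced by $t^{-1}$. This extends the determinant formula to a transformation formula for every minor. Second, we give a diagonal normal form of the matrix along every component of the divisor of its determinant, and at the crossings of components that involve disjoint pairs of parameters. This yields all the elementary divisors, and the exact rank at such points.
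\end{abstract}

\tableofcontents

\section{Introduction}
We study the matrix of elliptic hypergeometric integrals whose determinant was evaluated by Ito and Noumi \cite{IN}. We compute its inverse and describe how it degenerates where the determinant has a zero or a pole.

For $0<|p|,|q|<1$ put $(w;p)_\infty=\prod_{i\ge0}(1-p^iw)$, $(w;p,q)_\infty=\prod_{i,j\ge0}(1-p^iq^jw)$ and
\[
\theta(w;p)=(w;p)_\infty(p/w;p)_\infty,\qquad
\Gamma(w)=\frac{(pq/w;p,q)_\infty}{(w;p,q)_\infty}.
\]
Every parameter is given with a logarithm, and balancing conditions are imposed on the logarithms. This fixes $h=(pq)^{1/2}$ and the notation
\[
[w]=[w;p]=w^{-1/2}\theta(w;p),\qquad [w]_k=[w][tw]\cdots[t^{k-1}w],\qquad e(w,x)=[wx][w/x].
\]
The base is $p$ when it is not displayed. We have $[1/w]=-[w]$, $[pw]=-p^{-1/2}w^{-1}[w]$ and
\begin{equation}\label{eq:gamma}
\Gamma(qw)=\theta(w;p)\Gamma(w),\qquad \Gamma(w)\Gamma(pq/w)=1,\qquad
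\Gamma(w)\Gamma(1/w)=\frac{-1}{[w;p][w;q]}.
\end{equation}
A double sign in an argument stands for the product over all choices of signs.

\subsection{Elliptic hypergeometric integrals and their determinant}
Let $n,r\ge1$, $m=2r+4$ and $a=(a_1,\ldots,a_m)$. Put
\[
\Phi(z;a,t)=\prod_{i=1}^n\frac{\prod_{k=1}^m\Gamma(a_kz_i^{\pm1})}{\Gamma(z_i^{\pm2})}
\prod_{1\le i<j\le n}\frac{\Gamma(tz_i^{\pm1}z_j^{\pm1})}{\Gamma(z_i^{\pm1}z_j^{\pm1})}.
\]
For $|t|<1$, $|a_k|<1$ and holomorphic functions $f,g$ on $(\bC^*)^n$, define
\begin{equation}\label{eq:pair}
\la f,g\ra_{a,t}=\frac{(p;p)_\infty^n(q;q)_\infty^n}{2^nn!}\int_{\bT^n}f(z)g(z)\Phi(z;a,t)\,\omega_n(z),
\end{equation}
where $\omega_n$ is the normalized Haar measure of the unit torus $\bT^n$. This continues meromorphically to all $t,a_k\in\bC^*$ (Lemma \ref{lem:cont}). Let $\cP$ be the space of all $(p,q,t,a)$ with $|p|,|q|<1$ and
\begin{equation}\label{eq:bal}
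t^{2n-2}a_1\cdots a_m=pq,
\end{equation}
and let $\cU\subset\cP$ be the part where $|t|<1$ and all $|a_k|<1$. In logarithmic coordinates $\cP$ is a convex domain, and the word {\em hyperplane} refers to these coordinates.

Let $\cH^{(p)}_{s,n}$ be the space of holomorphic functions on $(\bC^*)^n$ that are invariant under permutations and inversions of the $z_i$, and are multiplied by $(pz_i^2)^{-s}$ under $z_i\to pz_i$. Let $Z_{r,n}=\{\mu\in\bN^r\mid|\mu|=n\}$, and let
\[
(c)_{t,\mu}=(c_1,tc_1,\ldots,t^{\mu_1-1}c_1,\ c_2,\ldots,t^{\mu_2-1}c_2,\ \ldots)\in(\bC^*)^n.
\]
For generic $c\in(\bC^*)^r$, the space $\cH^{(p)}_{r-1,n}$ has a basis $E_\mu(c;z;p)$ $(\mu\in Z_{r,n})$ with $E_\mu(c;(c)_{t,\nu};p)=\delta_{\mu,\nu}$ \cite{INS}. The determinant formula \cite[Theorem 1.1]{IN} states that, under \eqref{eq:bal},
\begin{gather}
\det\big(\la E_\mu(x;z;p),E_\nu(y;z;q)\ra_{a,t}\big)_{\mu,\nu}
=\cG\!\!\prod_{\substack{i,j\ge0,\ i+j<n\\1\le k<l\le r}}\!\!
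\big(e(t^ix_k,t^jx_l;p)\,e(t^iy_k,t^jy_l;q)\big)^{-\binom{n-i-j+r-3}{r-2}},\label{eq:IN}\\
\cG=\prod_{i=0}^{n-1}\bigg(\frac{\Gamma(t^{i+1})^r}{\Gamma(t)^r}\prod_{1\le k<l\le m}\Gamma(t^ia_ka_l)\bigg)^{\binom{n-i+r-2}{r-1}}.\notag
\end{gather}
For $r=1$ this is the elliptic Selberg integral of van Diejen--Spiridonov and Rains \cite{vDS,R}. We use \eqref{eq:IN} as a known result.

\subsection{Inversion formula}
For $J\subset\{1,\ldots,m\}$ let $Z_{J,n}$ be the set of $\mu\in\bN^m$ supported on $J$ with $|\mu|=n$. For $\mu$ supported on $J$ define
\begin{equation}\label{eq:N}
N_\mu(a;J)=\frac1{[t]^{|\mu|}}\prod_{1\le k<l\le m}[a_ka_l]_{\mu_k+\mu_l}
\prod_{k,l\in J}[ta_k/a_l]_{\mu_k}
\prod_{\substack{k,l\in J\\k<l}}\frac{[a_k/a_l]\,[pqa_ka_l]_{\mu_k+\mu_l}}{[t^{\mu_k-\mu_l}a_k/a_l]}.
\end{equation}
If $|J|=r$, the {\em dual parameters with respect to $J$} are
\[
\hat t=t^{-1},\qquad \hat a_k=\frac1{ha_k}\quad(k\in J),\qquad \hat a_k=\frac h{a_k}\quad(k\notin J).
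\]
This is an involution of $\cP$. Unless stated otherwise, $J=\{1,\ldots,r\}$. We write $N_\mu(p)$, $N_\mu(q)$ for \eqref{eq:N} with brackets of base $p$, $q$ respectively, and $N(p)$, $N(q)$ for the corresponding diagonal matrices. Let $K(a,t)$ be the matrix in \eqref{eq:IN} with $x=y=(a_1,\ldots,a_r)$, and let $D(a,t)$ be the right-hand side of \eqref{eq:IN} in this case. In $K(\hat a,\hat t)$ the interpolation bases are also formed with $\hat a$ and $\hat t$.

\begin{thm}\label{thm:A}
For all $n,r\ge1$, the following identity of meromorphic matrices holds on $\cP$:
\begin{equation}\label{eq:inv}
K(a,t)^{-1}=(-1)^n\,N(q)\,K(\hat a,\hat t)^\tr\,N(p).
\end{equation}
\end{thm}

Jacobi's theorem on the minors of an inverse matrix now extends \eqref{eq:IN} to all minors. Fix an ordering of $Z_{r,n}$, and let $\mathrm{sgn}(I)$ be the sign of the shuffle $(I,I^c)$.

\begin{cor}\label{cor:minors}
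For all subsets $I,I'\subset Z_{r,n}$ of equal size,
\[
\det\big(K_{\mu,\nu}(a,t)\big)_{\substack{\mu\in I\\\nu\in I'}}
=\mathrm{sgn}(I)\,\mathrm{sgn}(I')\,(-1)^{n|I^c|}D(a,t)\prod_{\mu\notin I}N_\mu(p)\prod_{\nu\notin I'}N_\nu(q)\,
\det\big(K_{\mu,\nu}(\hat a,\hat t)\big)_{\substack{\mu\notin I\\\nu\notin I'}}.
\]
\end{cor}

\begin{rem}{\rm
For $n=1$ the minors are integrals of type I \cite{RS}, and Corollary \ref{cor:minors} amounts to Rains' transformation for such integrals \cite[Theorem 3.1]{R}. For $n,r\ge2$ we know of no earlier result of this kind. Theorem \ref{thm:A} is an elliptic $BC_n$ counterpart of the twisted period relations of Cho and Matsumoto \cite{CM} and of Tarasov's hypergeometric Riemann identity for $q$-integrals of type $A$ \cite{T}. For $n\ge2$, at least one of $K(a,t)$ and $K(\hat a,\hat t)$ is defined by analytic continuation.}
\end{rem}

\subsection{Local normal form}
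The interpolation bases have singularities of their own. We therefore fix bases of $\cH^{(p)}_{r-1,n}$ and $\cH^{(q)}_{r-1,n}$ that depend holomorphically on $\log p$ and $\log q$ respectively, and on nothing else. Let $\sK$ be the matrix of \eqref{eq:pair} in these bases. A meromorphic matrix is a {\em unit} at a point if it is holomorphic and invertible there. We write $X\sim X'$ if $X=UX'V$ near the point, with units $U,V$.

\begin{thm}\label{thm:B}
Let $P=(p,q,t,a)\in\cP$ and $G=p^\bZ q^\bZ t^\bZ\subset\bC^*$. Suppose that
\begin{itemize}
\item[\rm(i)] $p$ and $q$ are multiplicatively independent;
\item[\rm(ii)] $a_ka_l\notin G$ for $1\le k<l\le m$, except possibly when $k\le r$ and $l=r+k$;
\item[\rm(iii)] $a_k/a_l\notin G$ for $1\le k<l\le r$.
\end{itemize}
Then, on a neighborhood of $P$ in $\cP$,
\[
\sK\sim\mathrm{diag}(\Lambda_\mu)_{\mu\in Z_{r,n}},\qquad
\Lambda_\mu=\prod_{k=1}^r\prod_{i=1}^{\mu_k}\frac{\Gamma(t^i)\,\Gamma(t^{i-1}a_ka_{r+k})}{\Gamma(t)}.
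\]
\end{thm}

No condition is imposed on $t$ itself or on the products $a_ka_{r+k}$. After renumbering the $a_k$, the hypotheses hold at a very general point of every component of the divisor of $\cG$. So the theorem gives all elementary divisors of $\sK$ along each component, whereas \eqref{eq:IN} gives only their product.

\begin{cor}\label{cor:rank}
{\rm(1)} For all $p,q$ and all $t\in\bC^*$, the matrix $\sK$ is holomorphic off the polar divisor of $\cG$, and it is a unit off the divisor of $\cG$.

{\rm(2)} Let $P$ be as in Theorem \ref{thm:B}, and let $\sK$ be holomorphic at $P$. Let $d_k$ be the least $i\in\{1,\ldots,n\}$ for which $\Gamma(t^i)\Gamma(t^{i-1}a_ka_{r+k})/\Gamma(t)$ vanishes at $P$, and $d_k=n+1$ if there is none. Then the rank of the pairing at $P$ is the coefficient of $X^n$ in
\[
\prod_{k=1}^r(1+X+\cdots+X^{d_k-1}).
\]
\end{cor}

\begin{rem}{\rm
Let $p,q$ be independent and $a$ generic. Suppose that $t$ has order $j\ge2$ modulo $p^\bZ q^\bZ$, and that $t^j=p^uq^v$ with $u,v\ge1$. The rank is then the coefficient of $X^n$ in $(1+X+\cdots+X^{j-1})^r$. Hence the pairing has rank one for $n=r(j-1)$ and is zero for $n>r(j-1)$. At $t=(pq)^{1/2}$ the integrand is of type I, and the rank $\binom rn$ agrees with \cite{RS}. The resonances of $a_ka_{r+k}$ are analogous to the dominant weights treated by Mukhin and Varchenko \cite{MV} for the rational $\mathfrak{sl}_2$ pairing.

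We do not determine the rank at points where (i)--(iii) fail. Some hypothesis is needed: Section \ref{ss:over} exhibits a point at which $\sK$ has no diagonal form at all.}
\end{rem}

\subsection{Plan of this paper}
Section \ref{s:2} collects facts on interpolation and analytic continuation. Section \ref{s:3} extends the coboundary operator of \cite{IN} to higher degrees and introduces a residue pairing, modelled on the Shapovalov pairing of \cite{TV,T}. Section \ref{s:4} derives difference equations in all parameters, including $t$. Theorem \ref{thm:A} is proved in Section \ref{s:5}. As in \cite{T,IN}, the proof combines difference equations with a degeneration of the parameters. Theorem \ref{thm:B} is proved in Section \ref{s:6}. There the inversion formula settles the resonances that involve only one base, and a modular transformation reduces the general case to these. The use of modular transformations in the two bases goes back to Felder and Varchenko \cite{FV}.

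\section{Interpolation functions and analytic continuation}\label{s:2}
\subsection{Interpolation}
Write $\cH_{s,n}=\cH^{(p)}_{s,n}$ and $\ve_c(z)=\prod_{i=1}^ne(c,z_i)\in\cH_{1,n}$. We write $\ve^{(q)}_c$ for the same function with base $q$. We have $\cH_{s,1}=\mathrm{Sym}^s\cH_{1,1}$ and $\cH_{s,n}=\mathrm{Sym}^n\cH_{s,1}$. Hence $\bigoplus_s\cH_{s,n}$ is the polynomial ring on the $(n+1)$-dimensional space $\cH_{1,n}$, and this space is spanned by the $\ve_c$.

\begin{lem}[cf.\ \cite{INS}]\label{lem:nodes}
Let $c\in(\bC^*)^s$, and suppose that $e(t^ic_k,t^jc_l)\ne0$ for $k\ne l$, $i,j\ge0$ and $i+j<n$. Then evaluation at the points $(c)_{t,\mu}$ $(\mu\in Z_{s,n})$ is an isomorphism $\cH_{s-1,n}\to\bC^{Z_{s,n}}$.
\end{lem}
\begin{proof}{Proof}
The dimensions agree. Let $f$ vanish at all these points, and let $\lambda\in Z_{s,n-1}$. The function $f((c)_{t,\lambda},w)\in\cH_{s-1,1}$ vanishes at the $s$ inequivalent points $w=t^{\lambda_k}c_k$, so it is zero. Induction on $n$ gives $f=0$.
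\end{proof}

Comparing values at the points $(c)_{t,\nu}$ gives, for $\mu_k=0$,
\begin{equation}\label{eq:face}
E_\mu(c;z)=\ve_{c_k}(z)E_\mu(c\setminus c_k;z)/\ve_{c_k}((c)_{t,\mu}).
\end{equation}
These functions span $\ve_{c_k}\cH_{s-2,n}$. Lagrange interpolation in one variable gives
\begin{equation}\label{eq:lag}
\sum_{k=0}^r\frac{f(w_k)}{\prod_{l\ne k}e(w_k,w_l)}=0\qquad(f\in\cH_{r-1,1}).
\end{equation}

\subsection{Analytic continuation}
For $|t|<1$ the continuation was studied by Rains \cite[Section 10]{R}. We also need $|t|\ge1$.

\begin{lem}\label{lem:cont}
Let $f,g$ be holomorphic in $z$ and in the parameters, and impose no balancing condition. Then $\la f,g\ra_{a,t}$ continues meromorphically to all $t,a_k\in\bC^*$. Its poles lie on hypersurfaces $p^uq^vt^ia_1^{\beta_1}\cdots a_m^{\beta_m}=1$ with nonnegative integer exponents, not all zero.
\end{lem}
\begin{proof}{Proof}
The integral has the form $\int_{\bT^n}H\prod_{i\in S}(c_iz^{\alpha_i};p,q)_\infty^{-1}\,\omega_n$, where $H$ is holomorphic, $c_i\in\{t,a_1,\ldots,a_m\}$ and $\alpha_i\in\bZ^n$. We continue every such integral to a given region $|p|,|q|<\rho<1$, $|c_i|<R$, by induction on $|S|$.

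If the $\alpha_i$ lie in an open half-space, we translate the torus in the opposite direction until all $|c_iz^{\alpha_i}|<1$. This gives a holomorphic continuation.

Otherwise $\sum_{i\in S'}\beta_i\alpha_i=0$ for a nonempty $S'\subset S$ and positive integers $\beta_i$. Consider the functions $(w_i;p,q)_\infty$ $(i\in S')$ on the Stein domain $|p|,|q|<\rho$, $|w^\beta|<R^{|\beta|}$. Their common zeros have $|w_i|\ge1$, so they form a bounded set, and $(w^\beta;p,q)_\infty$ vanishes on this set. By the Nullstellensatz and Cartan's Theorem B,
\[
(w^\beta;p,q)_\infty^M=\sum_{i\in S'}H_i\,(w_i;p,q)_\infty
\]
for some $M$ and holomorphic $H_i$. Substitute $w_i=c_iz^{\alpha_i}$, so that $w^\beta=c^\beta$. Then $(c^\beta;p,q)_\infty^M$ times our integral is a sum of integrals with smaller $S$.
\end{proof}

In particular, the integral restricts to a meromorphic function on any affine space of parameters that meets the domain $|t|<1$, $|a_k|<1$. We use this below without comment. Let $T_{q,k}$ multiply the $k$th parameter by $q$, and define $T_{p,k}$ and $T_{pq,k}$ similarly. By \eqref{eq:gamma},
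\begin{equation}\label{eq:shift}
\la f,g\ra_{T_{q,k}a,t}=a_k^n\la\ve_{a_k}f,g\ra_{a,t},\quad
\la f,g\ra_{T_{pq,k}a,t}=\la\ve_{a_k}f,\ve^{(q)}_{a_k}g\ra_{a,t},\quad
\la f,g\ra_{a,qt}=\la\Theta f,g\ra_{a,t},
\end{equation}
where $\Theta=\prod_{i<j}\theta(tz_i^{\pm1}z_j^{\pm1};p)\in\cH_{2n-2,n}$.

\section{\boldmath $q$-Difference de Rham theory and the residue pairing}\label{s:3}
\subsection{Coboundary operator}
Let $s\ge r$, and let $b=(b_1,\ldots,b_m)$ satisfy
\begin{equation}\label{eq:bals}
t^{2n-2}b_1\cdots b_m=q^{r-s}.
\end{equation}
For $\varphi(w;y)\in\cH_{s-r,1}\otimes\cH_{s,n-1}$ define
\[
\nabla\varphi(z)=\sum_{i=1}^n\sum_{\ep=\pm1}A(z_i^\ep;z_{\,\widehat i})\,\varphi(q^{1/2}z_i^\ep;z_{\,\widehat i}),\qquad
A(w;y)=\frac{\prod_{k=1}^m[b_kw]}{[w^2]}\prod_{i=1}^{n-1}\frac{e(tw,y_i)}{e(w,y_i)},
\]
where $z_{\,\widehat i}$ is $z$ with $z_i$ omitted. The function $A$ is $p$-periodic in each $y_i$, and \eqref{eq:bals} gives $A(pw;y)=(pw^2)^{-r}q^{s-r}A(w;y)$. So $\nabla\varphi$ is symmetric and quasi-periodic of degree $s$. Its possible poles are simple and lie on the walls $z_i^2\in p^\bZ$, $z_iz_j^{\pm1}\in p^\bZ$, where the reflection symmetry cancels the residues. Hence $\nabla\varphi\in\cH_{s,n}$. For $s=r$ this is the operator $\nabla_{\rm sym}$ of \cite{IN}, up to a constant.

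\begin{lem}\label{lem:stokes}
Let $c=T_{p,l}b$ for some $l$, and let $g\in\cH^{(q)}_{r-1,n}$. Then $\la\nabla\varphi,g\ra_{c,t}=0$.
\end{lem}
\begin{proof}{Proof}
We may assume $|t|<1$ and $|c_k|<1$, which is possible for small $|p|$. Fix $y\in\bT^{n-1}$ and put $F(w)=\Phi(w,y;c,t)\,g(w,y)A(w;y)\varphi(q^{1/2}w;y)$. Up to a factor independent of $w$, this equals
\[
w^{-r-1}(\ve^{(q)}_{b_l}g)(w,y)\,\varphi(q^{1/2}w;y)\,
\frac{\prod_k\Gamma(qb_kw)\Gamma(b_k/w)}{\Gamma(qw^2)\Gamma(w^{-2})}
\prod_i\frac{\Gamma(qtwy_i^{\pm1})\Gamma(tw^{-1}y_i^{\pm1})}{\Gamma(qwy_i^{\pm1})\Gamma(w^{-1}y_i^{\pm1})}.
\]
Under $w\to1/qw$, the factors $w^{-r-1}$, $\ve^{(q)}_{b_l}g$ and $1/\Gamma(qw^2)\Gamma(w^{-2})$ are multiplied by $(qw^2)^{r+1}$, $(qw^2)^{-r}$ and $-(qw^2)^{-1}$ respectively. The other factors are invariant, so $F(1/qw)=-F(w)$. Moreover,
\[
\frac1{\Gamma(qx)\Gamma(1/x)}=\theta(qx;q),\qquad
e(b_l,w;q)\Gamma(qb_lw)\Gamma(b_l/w)=-w\,\Gamma(qc_lw)\Gamma(c_l/w).
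\]
Thus $F$ is holomorphic on $1\le|w|\le|q|^{-1}$. Its means over the two boundary circles are both equal and opposite, so they vanish. The $2n$ terms of $\nabla\varphi$ contribute equally to the integral.
\end{proof}

\subsection{Reduction of cocycles}
For the rest of this section $s=r$. Thus $t^{2n-2}b_1\cdots b_m=1$ and $\nabla:\cH_{r,n-1}\to\cH_{r,n}$. For $\lambda$ supported on $L\subset\{1,\ldots,m\}$ and $k\in L$, put
\[
C_{\lambda,k}=\prod_{\substack{1\le l\le m\\l\ne k}}[x_kx_l]\prod_{l\in L}\frac{[tx_k/b_l]}{[tx_k/x_l]},\qquad x_l=t^{\lambda_l}b_l.
\]
Telescoping shows that $C_{\lambda,k}=A(x_k;(b)_{t,\lambda})$. At $z=(b)_{t,\mu}$, each $A(z_i^{-1};z_{\,\widehat i})$ contains a vanishing factor $[b_k/z_i]$ or $[tz_{i-1}/z_i]$. Each $A(z_i;z_{\,\widehat i})$ contains the vanishing factor $[tz_i/z_{i+1}]$, unless $z_i$ ends a block. Hence, as in \cite[Section 3.2]{IN},
\begin{equation}\label{eq:val}
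\nabla\varphi((b)_{t,\mu})=\sum_{k:\,\mu_k>0}C_{\mu-\ep_k,k}\,\varphi((b)_{t,\mu-\ep_k})\qquad(\mu\in Z_{L,n}),
\end{equation}
where $\ep_k$ is the $k$th unit vector.

\begin{lem}\label{lem:split}
Fix $l$, and suppose that $t^i\notin p^\bZ$ for $1\le i\le n$. Unless $t^ib_lb_j\in p^\bZ$ for some $j\ne l$ and $0\le i<n$, the map
\[
\cH_{r-1,n}\oplus\cH_{r,n-1}\to\cH_{r,n},\qquad(f,\varphi)\mapsto\ve_{b_l}f+\nabla\varphi
\]
is bijective.
\end{lem}
\begin{proof}{Proof}
The dimensions agree, and the determinant of the map is holomorphic in $b$. Choose $L\ni l$ with $|L|=r+1$. Suppose, in addition to the hypothesis, that $b$ avoids the hyperplanes $t^ib_jb_{j'}^{\pm1}\in p^\bZ$ with $j\ne j'$ in $L$ and $|i|\le n$. Then $C_{\lambda,l}\ne0$ for all $\lambda\in Z_{L,n-1}$.

If $\ve_{b_l}f+\nabla\varphi=0$, we evaluate at $(b)_{t,\lambda+\ep_l}$. By \eqref{eq:val} and descending induction on $\lambda_l$, all $\varphi((b)_{t,\lambda})$ vanish. So $\varphi=0$ by Lemma \ref{lem:nodes}, and $f=0$.

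For each of the additional hyperplanes, some other choice of $L$ omits $j$ or $j'$. Therefore none of them, apart from those in the statement, is a component of the zero divisor of the determinant.
\end{proof}

For $k\ne l$ we define $R_{kl}=R_{kl}(b,t)\in\mathrm{End}\,\cH_{r-1,n}$ by
\[
\ve_{b_k}f-\ve_{b_l}R_{kl}f\in\nabla\cH_{r,n-1}.
\]
It is holomorphic wherever Lemma \ref{lem:split} applies to $l$, and $R_{lk}=R_{kl}^{-1}$.

\subsection{Residue pairing}
For any parameters $a$ and any subset $J$, define
\[
S_{a,J}(f,\hat f)=\sum_{\mu\in Z_{J,n}}\frac{f\big((a)_{t,\mu}\big)\,\hat f\big(h\,(a)_{t,\mu}\big)}{N_\mu(a;J)}.
\]
With $C_{\lambda,k}$ and $x_l$ formed from $(a,J)$ in place of $(b,L)$, definition \eqref{eq:N} is equivalent to $N_0=1$ and
\begin{equation}\label{eq:rec}
N_{\lambda+\ep_k}=N_\lambda\,C_{\lambda,k}\prod_{l\in J\setminus k}e(hx_k,hx_l).
\end{equation}
When $|J|=r$, the coordinates of $(\hat a)_{\hat t,\mu}$ are the inverses of those of $h(a)_{t,\mu}$. So on $\cH_{r-1,n}\times\cH_{r-1,n}$ the form $S_{a,J}$ is diagonal, with entries $1/N_\mu$, in the interpolation bases for $(a,t)$ and $(\hat a,\hat t)$.

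\begin{prop}\label{prop:S}
Let $f,\hat f\in\cH_{r-1,n}$ and $|J|=r$, and let $a$ satisfy \eqref{eq:bal}.

{\rm(1)} $S_{\hat a,J}(\hat f,f)=(-1)^nS_{a,J}(f,\hat f)$, where the left-hand side is formed with $\hat t$.

{\rm(2)} If $t^{2n-2}b_1\cdots b_m=1$, $|L|=r+1$ and $k,l\in L$ are distinct, then
\[
S_{T_{pq,k}b,\,L\setminus k}(f,\hat f)=S_{T_{pq,l}b,\,L\setminus l}(R_{kl}f,\hat f).
\]

{\rm(3)} For $k\in J$ and $l\notin J$, the shift $T_{p,k}T_{p,l}^{-1}$ multiplies $S_{a,J}$ by $(p^3qa_k^3/a_l)^n$. The form $S_{a,J}$ does not depend on the choice of the $\log a_j$ subject to \eqref{eq:bal}.
\end{prop}
\begin{proof}{Proof}
(1) Duality permutes the brackets in \eqref{eq:rec} and inverts their arguments. The number of brackets in the numerator minus the number in the denominator is $m-1+2(r-1)$, which is odd.

(2) By \eqref{eq:val}, \eqref{eq:rec} and \eqref{eq:lag},
\[
S_{b,L}(\nabla\varphi,\hat f)=\sum_{\lambda\in Z_{L,n-1}}\frac{\varphi((b)_{t,\lambda})}{N_\lambda(b;L)}
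\sum_{j\in L}\frac{\hat f(h(b)_{t,\lambda},hx_j)}{\prod_{j'\in L\setminus j}e(hx_j,hx_{j'})}=0.
\]
Only the terms with $\mu_k=0$ contribute to $S_{b,L}(\ve_{b_k}f,\hat f)$. For these, \eqref{eq:rec} gives
\[
N_\mu(b;L)=(-1)^n\ve_{b_k}((b)_{t,\mu})\,N_\mu(T_{pq,k}b;L\setminus k).
\]
Hence $S_{b,L}(\ve_{b_k}f,\hat f)=(-1)^nS_{T_{pq,k}b,L\setminus k}(f,\hat f)$. The same holds for $l$, and (2) follows from the definition of $R_{kl}$.

(3) Put
\[
\Omega(z)=\prod_{i=1}^n\frac{[z_i^2][pqz_i^2]}{\prod_{j=1}^m[a_jz_i]\prod_{j\in J}[z_i/a_j][pqa_jz_i]}
\prod_{i<j}\frac{[z_j/z_i]^2[z_iz_j][pqz_iz_j]}{[tz_j/z_i][z_j/tz_i][tz_iz_j][pqtz_iz_j]}.
\]
Under $z_i\to pz_i$, the function $f(z)\hat f(hz)\Omega(z)$ is multiplied by $t^{2n-2}a_1\cdots a_m/pq=1$. Substitute $(a)_{t,\lambda}$ for the first $|\lambda|$ variables, and let $w$ be the next variable. The factors of $\Omega$ that contain $w$ and no later variable telescope to
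\[
\frac{[w^2][pqw^2]}{\prod_{j=1}^m[wx_j]\prod_{j\in J}[w/x_j][pqwx_j]}\prod_{j\in J}\frac{[tw/x_j]}{[tw/a_j]}.
\]
By \eqref{eq:rec}, the residue of this in $\log w$ at $w=x_j$ is $N_\lambda/N_{\lambda+\ep_j}$ times a constant depending only on $p$. So, up to such a constant, $S_{a,J}(f,\hat f)$ is the sum of the iterated residues of the elliptic function $f(z)\hat f(hz)\Omega(z)$ at the points $(a)_{t,\mu}$.

The shift $T_{p,k}T_{p,l}^{-1}$ moves these points by periods and multiplies $\Omega$ by $(p^3qa_k^3/a_l)^n$. A change of the logarithms leaves $\Omega$ unchanged.
\end{proof}

\section{\boldmath System of $q$-difference equations}\label{s:4}
\subsection{Shifts of the $a$ parameters}
Let $f\in\cH^{(p)}_{r-1,n}$, $g\in\cH^{(q)}_{r-1,n}$ and $t^{2n-2}b_1\cdots b_m=1$. Apply \eqref{eq:shift} and Lemma \ref{lem:stokes} with $c=T_{p,l}b$. Since $c_l^n\ve_{c_l}=b_l^{-n}\ve_{b_l}$, we obtain
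\begin{equation}\label{eq:qDE}
\la f,g\ra_{T_{q,k}T_{p,l}b,\,t}=(b_kb_l)^n\,\la R_{kl}f,g\ra_{T_{pq,l}b,\,t}\qquad(k\ne l).
\end{equation}

\subsection{Shifts of all parameters and modular transformations}
This subsection is used only for Theorem \ref{thm:B}. By \eqref{eq:IN} and Lemma \ref{lem:nodes}, $\det\sK$ is $\cG$ times a nowhere vanishing holomorphic function on $\cP$. On $\cU$, the arguments of the gamma functions that do not cancel in $\cG$ have modulus between $|pq|$ and $1$. Hence $\sK$ is a unit on $\cU$.

We take the logarithms of $p,q,t,a_1,\ldots,a_{m-1}$ as coordinates on $\cP$. For $\nu\in\bZ^m$, let $T_q^\nu$ multiply $t,a_1,\ldots,a_{m-1}$ by $q^{\nu_0},\ldots,q^{\nu_{m-1}}$. Define $T_p^\lambda$ likewise, and put
\[
\sA_\nu=(\sK\circ T_q^\nu)\,\sK^{-1}.
\]
Write $\log p=2\pi\ii\,\sigma$. For $\gamma=(\gamma_{ij})\in SL_2(\bZ)$ put $\kappa=\gamma_{21}\sigma+\gamma_{22}$. Let $\gamma$ send $\sigma$ to $\sigma'=(\gamma_{11}\sigma+\gamma_{12})/\kappa$ and divide the other coordinates by $\kappa$. This action commutes with $T_q^\nu$.

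\begin{prop}\label{prop:A}
{\rm(1)} $\sA_\nu\circ T_p^\lambda$ is $\sA_\nu$ times a nowhere vanishing holomorphic function.

{\rm(2)} If $P$ and $\gamma P$ both lie in $\cP$, then $\sA_\nu\circ\gamma\sim\sA_\nu$ at $P$.
\end{prop}
\begin{proof}{Proof}
We shall see that in (2) the two matrices differ by a nonvanishing scalar and a conjugation depending only on $p$. Since $\sA_{\nu+\nu'}=(\sA_\nu\circ T_q^{\nu'})\sA_{\nu'}$, it then suffices to treat unit vectors $\nu$.

For the shift of $a_k$ put $d=1$ and $\Xi=\ve_{a_k}$. For the shift of $t$ put $d=2n-2$ and $\Xi=\Theta$; here we may assume $n\ge2$, since $\sA_\nu=1$ for $n=1$. Put
\[
s=r+d-1,\qquad b=(a_1,\ldots,a_{m-1},a_m/pq^d),\qquad \Pi=\prod_{i=0}^{d-1}\ve_{q^ib_m}.
\]
Then \eqref{eq:bals} holds. Let $c=T_{p,m}b$. By \eqref{eq:shift}, up to monomial factors, the pairing at $(a,t)$ is $\la\Pi f,g\ra_{c,t}$ and the pairing at $T_q^\nu(a,t)$ is $\la\Xi f,g\ra_{c,t}$.

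The objects $\nabla$, $\Pi$ and $\Xi$ are defined for every $\log q\in\bC$. We claim that, at generic points of this larger parameter space,
\begin{equation}\label{eq:dirsum}
\cH_{s,n}=\Pi\,\cH_{r-1,n}\oplus\mathrm{Im}\,\nabla.
\end{equation}
At $\log q=0$, the image of $\nabla$ contains $\cH_{s-r,n}\cdot\nabla_0\cH_{r,n-1}$, where $\nabla_0$ is the operator with $s=r$. By Lemma \ref{lem:split}, for generic $b$ and $t$ we have $\cH_{r,n}=\ve_{b_m}\cH_{r-1,n}$ modulo the ideal generated by $\nabla_0\cH_{r,n-1}$. The ring is generated in degree one, so $\cH_{s,n}=\ve_{b_m}^d\cH_{r-1,n}$ modulo this ideal. Thus the two spaces in \eqref{eq:dirsum} span $\cH_{s,n}$ at one point, and hence generically.

On the nonempty open set where $|q|,|t|,|c_k|<1$, the relation $\Pi f\in\mathrm{Im}\,\nabla$ implies $f=0$. This follows from Lemma \ref{lem:stokes} and the invertibility of $\sK$ on $\cU$. So the rank of $\nabla$ is everywhere at most $\dim\cH_{s,n}-\dim\cH_{r-1,n}$, which proves \eqref{eq:dirsum}.

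Define a meromorphic operator $Q$ on $\cH_{r-1,n}$ by $\Xi f-\Pi Qf\in\mathrm{Im}\,\nabla$. By Lemma \ref{lem:stokes}, $\sA_\nu$ is a monomial times the matrix of $Q$. The shift $T_p^\lambda$ multiplies each of $A(w;y)$, $\Pi$ and $\Xi$ by a nonvanishing function of the parameters alone. This proves (1).

For (2), let $\gamma$ also divide the $\log z_i$ by $\kappa$, and mark images by primes. Jacobi's transformation formula reads
\[
[w';p']=C\exp(\chi\log^2w)\,[w;p],
\]
with $C\ne0$ and $\chi$ holomorphic in $\sigma$. For $f\in\cH^{(p)}_{j,n}$ put $f'(z')=\exp(2j\chi\sum_i\log^2z_i)f(z)$. This takes each $\ve_x$ to a nonzero multiple of the corresponding function of base $p'$, so it is an isomorphism of graded rings. It also takes $\Pi$ and $\Xi$ to nonzero multiples of their primed versions.

The terms that depend on $w$ in the Gaussian exponent of $A(w;y)\varphi(q^{1/2}w;y)$ are $\chi$ times
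\[
2s\log^2w+2\log w\cdot\log(t^{2n-2}b_1\cdots b_mq^{s-r})=2s\log^2w.
\]
Hence the isomorphism takes $\mathrm{Im}\,\nabla$ to $\mathrm{Im}\,\nabla'$. It therefore conjugates $Q$ into a nonvanishing multiple of $Q\circ\gamma$.
\end{proof}

\section{Proof of the inversion formula}\label{s:5}
Let $J=\{1,\ldots,r\}$ and $\hat\sK(a,t)=\sK(\hat a,\hat t)$. Let $\sS_p$ and $\sS_q$ be the matrices of $S_{a,J}$, for the bases $p$ and $q$, in our fixed bases of functions. Put
\[
Y=\sK\,(\sS_q^\tr)^{-1}\hat\sK^\tr\,\sS_p^{-1},\qquad
Y^\vee=(\sS_q^\tr)^{-1}\hat\sK^\tr\,\sS_p^{-1}\sK.
\]
We regard $Y$ as the endomorphism of $\cH^{(p)}_{r-1,n}$ characterized by
\begin{equation}\label{eq:Y}
S_{a,J}(Yf,\hat f)=\sum_{\nu\in Z_{r,n}}N_\nu(q)\,\la f,E_\nu\ra_{a,t}\,\la\hat f,\hat E_\nu\ra_{\hat a,\hat t}.
\end{equation}
Here $E_\nu$ and $\hat E_\nu$ are the interpolation functions of base $q$ for $(a,t)$ and $(\hat a,\hat t)$. Theorem \ref{thm:A} is the assertion $Y=(-1)^n$.

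\subsection{Difference equations for $Y$}
Let $k\in J$ and $l\notin J$. Put $L=J\cup\{l\}$, $T=T_{q,k}T_{q,l}^{-1}$, $b=T_{pq,l}^{-1}a$ and $\hat b=T_{pq,k}^{-1}\hat a$. Let $\sR$ and $\hat\sR$ be the matrices of $R=R_{kl}(b,t)$ and $\hat R=R_{kl}(\hat b,\hat t)$, acting on the column of basis functions.

\begin{lem}\label{lem:Y}
We have $Y\circ T=\sR Y\sR^{-1}$, and $Y$ is invariant under $T_{p,k}T_{p,l}^{-1}$.
\end{lem}
\begin{proof}{Proof}
We have $Ta=T_{q,k}T_{p,l}b$, and the dual of $Ta$ is $T_{q,l}T_{p,k}\hat b$. Apply \eqref{eq:qDE} to $b$, and to $\hat b$ with $k$ and $l$ interchanged. This gives
\begin{equation}\label{eq:KT}
\sK\circ T=(a_ka_l/pq)^n\,\sR\sK,\qquad \hat\sK\circ T=(pqa_ka_l)^{-n}\,\hat\sR^{-1}\hat\sK.
\end{equation}
Put $a''=T_{pq,k}b$. Its dual with respect to $L\setminus k$ is $T_{pq,k}\hat b$, and its dual with respect to $J$ is $T_{pq,l}\hat b$. Use Proposition \ref{prop:S}\,(2) for $b$, and then for $\hat b$ together with part (1). We obtain
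\begin{equation}\label{eq:SR}
S_{a,J}(Rf,\hat f)=S_{a'',L\setminus k}(f,\hat f)=S_{a'',J}(f,\hat R\hat f).
\end{equation}
Since $a''=T_{p,k}T_{p,l}^{-1}Ta$, part (3) of the proposition, for both bases, gives
\begin{equation}\label{eq:ST}
\sS_p\circ T=\Big(\frac{a_l}{p^3q^5a_k^3}\Big)^n\sR\,\sS_p(\hat\sR^\tr)^{-1},\qquad
\sS_q\circ T=\Big(\frac{pq^3a_k^3}{a_l}\Big)^n\sS_q.
\end{equation}
When \eqref{eq:KT} and \eqref{eq:ST} are inserted into $Y$ and $Y^\vee$, the scalar factors cancel. Thus $Y\circ T=\sR Y\sR^{-1}$ and $Y^\vee\circ T=Y^\vee$. Interchanging $p$ and $q$ turns $Y^\vee$ into $Y^\tr$, which proves the second assertion.
\end{proof}

\subsection{$Y$ is a scalar}
Fix multiplicatively independent $p,q,t$. The shifts with $k\in J$ and $l\notin J$ generate all shifts of $a$ that preserve \eqref{eq:bal}. By Lemma \ref{lem:Y} and Proposition \ref{prop:S}\,(3), $Y$ is therefore meromorphic on the compact torus $(\bC^*/p^\bZ)^{m-1}$.

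Suppose that $\cD$ is a component of its polar divisor. By Lemma \ref{lem:split}, $\sR^{\pm1}$ is holomorphic outside the irreducible divisors $t^ib_kb_j\in p^\bZ$ $(j\ne k)$ and $t^ib_lb_j\in p^\bZ$ $(j\ne l)$, where $0\le i<n$. No two of these are translates under a power of $T$. Indeed, different pairs of indices give nonparallel divisors because $m\ge6$, and $t^{i-i'}\notin p^\bZ q^\bZ$ for $i\ne i'$.

So the $T$-orbit of $\cD$ contains at most one of these divisors. By Lemma \ref{lem:Y}, either all forward translates or all backward translates of $\cD$ are polar. The polar divisor has finitely many components, so a power of $T$ preserves $\cD$. This holds for all $k$ and $l$. As $q$ has infinite order in $\bC^*/p^\bZ$, the stabilizer of $\cD$ is Zariski dense, which is impossible. Hence $Y$ is holomorphic, so it is independent of $a$ and commutes with every $R$.

For $r=1$ it is a scalar trivially. Let $r\ge2$, choose $j\notin L$, and take a generic point of the hyperplane $a_ka_j=1$. There $R$ is holomorphic, and $S_{a'',L\setminus k}$ is holomorphic and nondegenerate. Moreover $N_\mu(a;J)=0$ exactly when $\mu_k>0$. Choose $\hat f_\mu\in\cH_{r-1,n}$ with $\hat f_\mu(h(a)_{t,\nu})=\delta_{\mu,\nu}$. The first equality in \eqref{eq:SR} gives
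\[
(Rf)((a)_{t,\mu})=N_\mu(a;J)\,S_{a'',L\setminus k}(f,\hat f_\mu).
\]
By \eqref{eq:face}, the image of $R$ is $\ve_{a_k}\cH_{r-2,n}$. Thus $Y$ preserves $\ve_x\cH_{r-2,n}$ for generic $x$.

Intersecting $r-1$ such spaces, we see that every product $\ve_{x_1}\cdots\ve_{x_{r-1}}$ is an eigenvector of $Y$. These products form a connected family of nonzero vectors that spans $\cH_{r-1,n}$. So $Y$ is a scalar. By continuity, $Y=y_r(p,q,t)$ on all of $\cP$, for a meromorphic function $y_r$.

\subsection{Determination of the constant}
For $r=1$, \eqref{eq:IN} and \eqref{eq:gamma} give
\[
K(a,t)K(\hat a,\hat t)=\prod_{i=0}^{n-1}\bigg(\frac{\Gamma(t^{\pm(i+1)})}{\Gamma(t^{\pm1})}\prod_{l=2}^6\Gamma\big((t^ia_1a_l)^{\pm1}\big)\bigg)
=\frac{(-1)^n}{N(p)N(q)}.
\]
Hence $y_1=(-1)^n$.

Let $r\ge2$, and let $\cD\subset\cP$ be the hyperplane $\log a_r+\log a_m=0$. It is stable under duality. Let $a^\flat$ be $a$ with $a_r$ and $a_m$ deleted, and let $J^\flat=J\setminus r$. On $\cD$ the parameters $a^\flat$ are balanced. By \eqref{eq:rec}, for either base and for $\mu_r=0$,
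\begin{equation}\label{eq:flat}
N_\mu(a;J)=\ve_{a_r}((a)_{t,\mu})\,\ve_{\hat a_r}(h(a)_{t,\mu})\,N_\mu(a^\flat;J^\flat)\qquad\text{on }\cD.
\end{equation}
In \eqref{eq:Y} take $f=\ve_{a_r}f^\flat$ and $\hat f=\ve_{\hat a_r}\hat f^\flat$, with $f^\flat,\hat f^\flat\in\cH_{r-2,n}$. By \eqref{eq:flat}, the left-hand side restricts on $\cD$ to $y_rS_{a^\flat,J^\flat}(f^\flat,\hat f^\flat)$.

Next, $\la f,g\ra_{a,t}=a_r^{-n}\la f^\flat,g\ra_{T_{q,r}a,t}$, and $T_{q,r}\cD$ meets the domain $|t|<1$, $|a_k|<1$. So the integrals on the right of \eqref{eq:Y} have no pole along $\cD$; the dual ones are treated in the same way. The terms with $\nu_r>0$ vanish on $\cD$, because $N_\nu(q)$ contains the factor $[a_ra_m;q]$.

For the remaining terms we use \eqref{eq:face}, \eqref{eq:flat} and
\[
\la\ve_{a_r}f^\flat,\ve^{(q)}_{a_r}g\ra_{a,t}=\la f^\flat,g\ra_{T_{pq,r}a,t}=\la f^\flat,g\ra_{a^\flat,t}\qquad\text{on }\cD.
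\]
They add up to the right-hand side of \eqref{eq:Y} for $(a^\flat,J^\flat)$. Therefore $y_r=y_{r-1}$, and Theorem \ref{thm:A} is proved.

\section{Proof of the local normal form}\label{s:6}
\subsection{Resonant hyperplanes}
A meromorphic matrix is a unit {\em along} an irreducible hypersurface if it is a unit at the generic points of that hypersurface. By Hartogs' theorem, it is a unit at $P$ if it is a unit along every hypersurface germ through $P$.

Call a hyperplane {\em resonant of type $(u,v)\in\bZ^2$} if it is a component of $M=p^uq^v$, where $M=t^j$ with $j\ge1$, or $M=t^ia_ka_l$ with $0\le i<n$ and $k\ne l$. Call it {\em mixed} if exactly one of $u,v$ is positive.

\begin{lem}\label{lem:unit}
$\sK$ is a unit along every irreducible hypersurface, except possibly the resonant hyperplanes that are not mixed.
\end{lem}
\begin{proof}{Proof}
For a mixed type, we can choose $p,q$ with $|p^uq^v|=|pq|^\eta$ and $\eta>0$ arbitrarily small. So every mixed hyperplane meets $\cU$, where $\sK$ is a unit.

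Suppose that $\sK$ is not a unit along $\cD$. By Lemma \ref{lem:cont} and \eqref{eq:IN}, $\cD$ is a component of
\[
t^ia_1^{\beta_1}\cdots a_{m-1}^{\beta_{m-1}}=p^uq^v
\]
with integer exponents. If $\beta=0$, then $i\ne0$ because $\cD$ does not meet $\cU$, and so $\cD$ is resonant.

Now let $\beta_k\ne0$. Multiplying $a_k$ by $(q/p)^j$ takes $\cD$ to a hyperplane $\cD_j$ with exponents $(u-j\beta_k,v+j\beta_k)$. Fix $t$ and all $a_l$ of modulus less than $1$, which fixes $pq$. The equation of $\cD_j$ then determines $\log(p/q)$, and this tends to $0$ as $j\to\infty$. So $\cD_j$ meets $\cU$ for large $j$.

We return from $\cD_j$ to $\cD$ by \eqref{eq:qDE} and its analogue for $p$-shifts. By Lemma \ref{lem:split}, the matrices used are units along all nonresonant hyperplanes. Shifts preserve resonance, so $\cD$ must be resonant.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
The hypotheses hold at every point of the orbit of $P$ under the shifts $T_p^\lambda T_q^\nu$. We identify the germs at these points by means of the shifts.

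By (i) and (ii), the resonant hyperplanes $H$ through $P$ are as follows. There is at most one of the form $t^j=p^uq^v$, and for it we take $j$ minimal. For each $k\le r$ and $0\le i<n$, there is at most one of the form $t^ia_ka_{r+k}=p^uq^v$. A shift changes only their types $(u_H,v_H)$: a $p$-shift changes only the $u_H$, and a $q$-shift only the $v_H$. By shifting $t,a_1,\ldots,a_r$ far enough we can give all the $u_H$, or all the $v_H$, either sign.

Let $\pi_H$ be a local equation of $H$, and put $\Delta_H=\mathrm{diag}(\pi_H^{d_\mu})_\mu$ and $\Delta=\prod_H\Delta_H$, where
\[
d_\mu=\begin{cases}
1\text{ if }\mu_k>i,\quad 0\text{ otherwise},&H:\ t^ia_ka_{r+k}=p^uq^v,\\
\sum_k\lfloor\mu_k/j\rfloor,&H:\ t^j=p^uq^v,\ j\ge2,\\
0,&H:\ t=p^uq^v.
\end{cases}
\]
The zeros of $\Gamma$ lie at $p^uq^v$ with $u,v\ge1$, and its poles at $p^uq^v$ with $u,v\le0$. Hence the theorem asserts that, at $P$,
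\begin{equation}\label{eq:goal}
\sK\sim\Delta'\Delta^{-1}\Delta'',\qquad
\Delta'=\prod_{H:\,v_H\ge1}\Delta_H,\qquad \Delta''=\prod_{H:\,u_H\ge1}\Delta_H.
\end{equation}

\medskip\noindent
{\em Step 1: $\sK\sim\Delta^{-1}$ at any point satisfying {\rm(i)--(iii)} where all $u_H=0$ and all $v_H<0$.}

At the dual point the resonant hyperplanes have the types $(0,-v_H)$, which are mixed. So $\hat\sK$ is a unit by Lemma \ref{lem:unit}. By (ii), (iii) and Lemma \ref{lem:nodes}, the interpolation bases for $(a,t)$ and $(\hat a,\hat t)$ differ from the fixed bases by units.

In \eqref{eq:N}, only the factors $[a_ka_{r+k}]_{\mu_k}$, $[t]_{\mu_k}$ and $[t]^{-n}$ can fail to be units. For the base $p$ they are units, since $v_H\ne0$. For the base $q$ they give $N(q)\sim\Delta$. Now \eqref{eq:inv} shows that $\sK\sim N(q)^{-1}\sim\Delta^{-1}$.

\medskip\noindent
{\em Step 2: the orbit of $P$ contains a point $P_0$ where all $u_H,v_H\le0$ and $\sK\sim\Delta^{-1}$.}

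If no power of $t$ lies in $p^\bZ q^\bZ$, put $\gamma=1$. Otherwise write
\[
j\log t=v\log q+2\pi\ii\,(u\sigma+\ell),\qquad \ell\in\bZ.
\]
At $\gamma P$ the same relation holds with $(u,\ell)$ replaced by $(u',\ell')=(u,\ell)\gamma^{-1}$. Choose $\gamma$ so that $j$ divides $u'$. This property persists if $\gamma$ is multiplied on the left by $-1$ or by $\left(\begin{smallmatrix}1&0\\j&1\end{smallmatrix}\right)$. The first operation changes the sign of $\kappa$, and the second multiplies $\kappa$ by a nonreal number. So we can also arrange that $\mathrm{Re}(\kappa^{-1}\log q)<0$, that is, $\gamma P\in\cP$.

The map $\gamma$ divides the lattice $2\pi\ii\,\bZ+\bZ\log p$ by $\kappa$. Modulo this lattice, it also divides the logarithms of $q,t,a_1,\ldots,a_m$ by $\kappa$. It therefore preserves (i)--(iii), the hyperplanes $H$, and the integers $v_H$ and $d_\mu$.

The orbit of $\gamma P$ contains a point $T_p^\lambda T_q^\nu\gamma P$ as in Step 1. To find it, first shift $t$ so that $t^j$ is a negative power of $q$, if $j$ exists. Then, for each $k$ that occurs in some $H$, shift $a_k$ so that $t^ia_ka_{r+k}=q^{-1}$ for the smallest $i$ that occurs. The other values of $i$ exceed this one by multiples of $j$, so they also have $u_H=0$ and $v_H<0$.

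Put $P_1=T_q^\nu P$. Choose $\lambda'$ so that all $u_H\le0$ at $P_0=T_p^{\lambda'}P_1$. The integers $v_H$ are the same at the four points $T_p^\lambda\gamma P_1$, $\gamma P_1$, $P_1$ and $P_0$. Choose $\nu^+$ so that $T_q^{\nu^+}$ makes them all positive. At the first and the last of these points $\sK\circ T_q^{\nu^+}$ is a unit by Lemma \ref{lem:unit}, so there $\sA_{\nu^+}\sim\sK^{-1}$.

By Step 1, $\sA_{\nu^+}\sim\Delta$ at the first point. Proposition \ref{prop:A} carries this successively to $\gamma P_1$, $P_1$ and $P_0$. Hence $\sK\sim\Delta^{-1}$ at $P_0$.

\medskip\noindent
{\em Step 3: passage from $P_0$ to $P$.}

With new $\lambda$ and $\nu$, write $P=T_q^\nu T_p^\lambda P_0$. Near $P_0$ write $\sK=U\Delta^{-1}V$ with units $U,V$, and put $\sB_\lambda=\sK^{-1}(\sK\circ T_p^\lambda)$. Let $\Delta'$ and $\Delta''$ be as in \eqref{eq:goal}, formed with the types at $P$. By Proposition \ref{prop:A}\,(1), up to a scalar unit,
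\[
\sK\circ T_q^\nu T_p^\lambda=\sA_\nu\sK\sB_\lambda
=\big(\sA_\nu U\Delta'^{-1}\big)\,\Delta'\Delta^{-1}\Delta''\,\big(\Delta''^{-1}V\sB_\lambda\big).
\]
We show that $W=\sA_\nu U\Delta'^{-1}$ is a unit along every hypersurface germ through $P_0$.

First take a hyperplane $H$ with $v_H\ge1$ at $P$. It is mixed at $T_q^\nu P_0$. So $\sK\circ T_q^\nu=\sA_\nu U\Delta^{-1}V$ is a unit along $H$. Since $\Delta\Delta'^{-1}$ is also a unit along $H$, so is $W$.

Along any other germ, $\Delta'$ is a unit. Choose $\lambda^+$ so that $T_p^{\lambda^+}$ makes all $u_H$ positive. Up to a scalar unit,
\[
\sA_\nu=(\sK\circ T_q^\nu T_p^{\lambda^+})(\sK\circ T_p^{\lambda^+})^{-1}.
\]
For both factors the germ is either nonresonant or mixed. So both are units along it, and so is $W$.

Thus $W$ is a unit at $P_0$. Interchanging $p$ and $q$ and transposing shows that $\Delta''^{-1}V\sB_\lambda$ is a unit as well. This proves \eqref{eq:goal}.\hfill$\square$

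\begin{proof}{Proof of Corollary \ref{cor:rank}}
The matrix $\sK$ is symmetric in the $a_k$, and after renumbering them Theorem \ref{thm:B} applies at a very general point of any resonant hyperplane. Along this hyperplane the orders of the $\Lambda_\mu$ are all $\ge0$ or all $\le0$, and they add up to the order of $\cG$. Together with Lemma \ref{lem:unit} and Hartogs' theorem, this gives (1). In (2), the rank is the number of $\mu$ with $\Lambda_\mu(P)\ne0$, that is, with $\mu_k<d_k$ for all $k$.
\end{proof}

\subsection{Overlapping resonances}\label{ss:over}
Let $n=1$ and $r=2$. Take a generic point of the locus $a_1=a_2$, $a_3=a_4$, $a_1a_3=pq$, and put $\pi_{kl}=a_ka_l-pq$. Near this point $\sK$ is holomorphic, and $\det\sK$ is a unit times $\pi_{13}\pi_{14}\pi_{23}\pi_{24}$.

Suppose that $\sK\sim\mathrm{diag}(f_1,f_2)$. By Theorem \ref{thm:B}, $\sK$ vanishes on $\pi_{13}=\pi_{24}=0$ and on $\pi_{14}=\pi_{23}=0$. In particular $\pi_{14}$ and $\pi_{23}$ divide different $f_i$. So one of them lies in the factor that does not contain $\pi_{13}$, and $\sK$ vanishes on $\pi_{13}=\pi_{14}=0$ or on $\pi_{13}=\pi_{23}=0$.

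On $\pi_{13}=0$, however, the parameters $a_1$ and $a_3$ cancel from the integrand. By \eqref{eq:shift} and the case $n=r=1$ of \eqref{eq:IN},
\[
\la\ve_{a_8},\ve^{(q)}_{a_8}\ra_{a,t}=\prod_{1\le k<l\le6}\Gamma(c_kc_l),\qquad c=(a_2,a_4,a_5,a_6,a_7,pqa_8).
\]
Near our point this vanishes only where $\pi_{24}=0$, which is a contradiction. Hence no diagonal normal form exists at this point.

\end{document}
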